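\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\diag}{\mathfrak{d}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Pathwise solutions in the optimal range]
{Pathwise solutions to stochastic evolution equations driven by fractional Brownian motions: the optimal range of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Stochastic PDEs, fractional Brownian motion, pathwise solutions, renormalization, random dynamical systems}

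\begin{abstract}
We consider $du=Au\,dt+G(u)\,d\omega$, where $A$ generates an analytic semigroup on a Banach space $V$, $\omega$ is a trace-class fractional Brownian motion with Hurst parameter $H$, and $G$ is a bounded smooth map from $V$ into a fractional power space $V_\delta$. If $H>1/4$ and $\delta>\max\{1/2-2H,-H\}$, we show that the renormalized equation has a unique global pathwise solution for every initial condition in $V$ and generates a random dynamical system. No renormalization is needed if $\delta\ge 1-2H$. Counterexamples show that these conditions are optimal, endpoints included. For $H=1/2$ our solution is the It\^o solution, which therefore generates a random dynamical system for every $\delta>-1/2$.
\end{abstract}
\maketitle

\section{Introduction}

This article deals with the evolution equation
\begin{equation}\label{eq}
du=(Au+b(u))\,dt+G(u)\,d\omega,\qquad u(0)=u_0\in V,
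\end{equation}
in a separable Banach space $V$. The operator $A$ generates an analytic semigroup $S$ with fractional power spaces $V_\delta$, the drift $b$ is bounded and Lipschitz, and $\omega$ is a trace-class fractional Brownian motion (fBm) with Hurst parameter $H$. The coefficient $G$ is defined on $V$ only, has finitely many bounded derivatives, and its components take values in $V_\delta$. Thus $G$ is smoothing if $\delta>0$ and loses regularity if $\delta<0$. We ask for which pairs $(H,\delta)$ every such equation can be solved pathwise, that is, outside a null set which does not depend on $u_0$.

Garrido-Atienza, Lu and Schmalfu{\ss} \cite{GLS} obtained global pathwise solutions for $H\in(1/3,1/2]$, $\delta>1-H$, $G\in C^3_b$ and $u_0\in V_\delta$. They work in a Hilbert space, with a diagonal operator $A$ whose eigenvalues satisfy a summability condition. Hesse and Neam\c{t}u \cite{HN1,HN2} removed the spectral assumptions, allowed $u_0\in V$, and lowered the smoothing to $\delta>(1-H)/2$. This is the best range we know of for $H\le1/2$ when $G$ is given on one space. A second line of work \cite{GT,GH,GHN,HN3} asks instead that $G$ act smoothly on several spaces of the scale. In \cite{HN3}, for instance, $G$ maps $V_{-r}$ to $V_{\delta-r}$ for $r=0,\beta,2\beta$, where $\beta\in(1/3,1/2)$ is the H\"older exponent of the noise and $\delta>-\beta$. Under hypotheses of this second kind, rougher noise is treated in \cite{BG} for linear $G$, and in \cite{VF}, for $H>1/4$, up to an explosion time.

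We show that the answer to our question is
\begin{equation}\label{range}
H>\tfrac14,\qquad \delta>\max\{\tfrac12-2H,\,-H\}.
\end{equation}
In this range the solutions driven by mollified noise converge, after a deterministic counterterm is added to the drift, globally in time and for all $u_0\in V$ simultaneously. The limit is the unique pathwise solution (Theorem \ref{main}). The counterterm can be omitted if $\delta\ge1-2H$ (Theorem \ref{WZ}). Each of these statements fails as soon as its condition does (Theorem \ref{sharp}). Since the bound on $\delta$ in \eqref{range} is negative, smoothing is never required. We also improve the deterministic theorem of \cite{GLS}: for a $\beta'$-H\"older geometric rough path, $\delta>1-2\beta'$ can replace $\delta>1-\beta'$ (Corollary \ref{det}).

Near the boundary of \eqref{range} a path and an area no longer suffice. The number of iterated integrals is unbounded, and they are operator valued. We write $S(t)$ as a superposition of scalar kernels, which reduces the stochastic estimates to scalar ones. We then remove the singularity of $S$ at $t=0$ one dyadic scale at a time. The iterated integrals are measured by their values on boxes, which lets us handle arbitrary initial times and initial conditions without further stochastic estimates.

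Several ingredients are borrowed. The passage from scale to scale is the renormalization group method of Kupiainen \cite{Ku}, and the induction on cumulants is due to Duch \cite{Du}. Chandra and Ferdinand \cite{CF} developed Duch's method with trees for ordinary differential equations driven by an fBm with $H>1/4$. The counterterms follow the BPHZ prescription \cite{BHZ,CH}. The notion of solution and the a priori bound are modelled on Davie \cite{Da}. Superpositions of exponential kernels were used by Deya and Tindel \cite{DT}. For finite-dimensional rough Volterra equations with singular kernels see \cite{BFGMS,HT,HTW,BK}, and for the obstruction at $H=1/4$ see \cite{CQ,Ha}.

It is a long-standing problem, recalled in \cite{GLS,HN2}, to decide when an It\^o evolution equation with nonlinear multiplicative noise generates a random dynamical system. See \cite{GP} for linear equations and \cite{EW} for a recent result on the Allen--Cahn equation. Theorem \ref{ito} gives a positive answer for \eqref{eq} with an arbitrary analytic semigroup and any $\delta>-1/2$. For $\delta=0$ it needs only $G\in C_b^3$. Analyticity cannot be dropped (Remark \ref{sk}).

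We do not treat unbounded $G$ or cylindrical noise, and we do not claim that the number of derivatives of $G$ is minimal. Our results do not contain those of \cite{GHN,HN3}, where linear $G$ is allowed and the action of $G$ on the scale makes counterterms unnecessary.

Section 2 fixes notation and contains three elementary estimates. In Section 3 we rewrite the equation for Lipschitz paths. Section 4 contains the deterministic theory. Section 5 applies it to the fBm and gives examples and counterexamples. Two longer proofs are placed in the Appendix.

\section{Preliminaries}

Let $V$ be a real separable Banach space and let $A$ generate an analytic $C_0$-semigroup $S$ on $V$. Fix $a\ge0$ such that $e^{-at}S(t)$ decays exponentially, and put $A_0=a-A$. The space $V_\delta$ has the norm $|A_0^\delta x|$. It is $D(A_0^\delta)$ if $\delta\ge0$ and the completion of $V$ if $\delta<0$. See \cite{Haa,Pa} for fractional powers and the holomorphic functional calculus.

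For a Banach space $Y$, let $\ell^2(Y)$ be the space of sequences with $\sum|y_i|^2<\infty$. If $Y$ is a Hilbert space, these are the Hilbert--Schmidt operators from $\ell^2$ to $Y$. The path $\omega$ takes values in $\ell^2$, and $G(u)\,d\omega=\sum_iG_i(u)\,d\omega_i$. We write $C^k_b$ for the maps whose Fr\'echet derivatives of orders $0,\dots,k$ are bounded and continuous.

Fix $T\in\NN$, $\kappa\in(0,1)$ and $-\kappa<\delta_1<\delta_0$, and set $Y=V_{\delta_0}$. Constants $C$ may depend on the fixed parameters and on $A$ and $G$. For a kernel with values in $\RR$ or $L(Y,V)$ put
\[
\|k\|_\kappa=\max_{j\le2}\ \sup_{0<t\le4T}t^{j+\kappa}|k^{(j)}(t)|.
\]

\begin{lemma}\label{rep}
There are a finite measure space $(\Lambda,\pi)$, operators $P_\lambda\in L(Y,V)$ of norm at most $1$ and smooth functions $k_\lambda:[0,\infty)\to\RR$ such that
\[
S(t)=\int_\Lambda k_\lambda(t)P_\lambda\,\pi(d\lambda),\qquad |k_\lambda^{(j)}(t)|\le C(1+t^{\delta_1-j})
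\]
for $0<t\le4T$ and $j\le2$. In particular $\sup_\lambda\|k_\lambda\|_\kappa<\infty$.
\end{lemma}

\begin{proof}
Complexify $V$. Let $\Gamma$ be the boundary of a sector with positive vertex and half-angle less than $\pi/2$ which contains the spectrum of $A_0$, chosen so that $\|(z-A_0)^{-1}\|\le C/|z|$ on $\Gamma$. Then
\[
S(t)=\frac1{2\pi i}\int_\Gamma e^{(a-z)t}z^{-\delta_0}(z-A_0)^{-1}A_0^{\delta_0}\,dz .
\]
The integrand is the product of $|z|^{-\delta_1}e^{(a-z)t}$, a uniformly bounded operator defined on $Y$, and the finite measure $|z|^{-1-\delta_0+\delta_1}|dz|$. The $j$th derivative of the first factor is at most $C|z|^{j-\delta_1}e^{-c|z|t}$. Taking real parts gives the claim, with $\Lambda$ two copies of $\Gamma$.
\end{proof}

Let $\mu_m=2^{-m}$. Fix a smooth function $\chi$ with $\chi=1$ on $(-\infty,1/2]$ and $\chi=0$ on $[1,\infty)$, and put $\chi_m(t)=\chi(t/\mu_m)$ and $\chi_\infty=0$. For an $L(Y,V)$-valued kernel $K$ define
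\[
K_m=(1-\chi_m)K,\qquad L_m=K_{m+1}-K_m=(\chi_m-\chi_{m+1})K .
\]
The kernel $L_m$ is supported in $[\mu_m/4,\mu_m]$. On $[0,T]$ we have $K_m=\sum_{l<m}L_l$, where only the $l\in\ZZ$ with $\mu_l<4T$ contribute.

Paths $z\in C([0,T];Y)$ will vanish at $0$ and are extended by zero to negative times. We write $z(I)$ for the increment over an interval $I$. If $L$ vanishes near $0$, we set $(L*dz)(t)=\int_0^tL'(r)z(t-r)\,dr$, which is $\int_0^tL(t-r)\,dz(r)$. For an interval $J$ and $g\in C^1((0,T])$ let
\begin{align*}
|z|_{m,J}&=\sup\{|z(I)|: I\subset J\cap[0,T],\ |I|\le\mu_m\},\\
\|g\|_{m,J}&=\sup_{t\in J\cap(0,T]}\big(|g(t)|+(t\wedge\mu_m)|g'(t)|\big).
\end{align*}
We omit $J$ when $J=[0,T]$.

\begin{lemma}\label{conv}
For $j=0,1$ and $t\le T$,
\begin{equation}\label{conv1}
|(L_l*dz)^{(j)}(t)|\le C\|K\|_\kappa\,\mu_l^{-j-\kappa}|z|_{l,[t-\mu_l,t]} .
\end{equation}
Moreover $|(K_m*dz)'|\le C\|K\|_\kappa\mu_m^{-1-\kappa}|z|_m$. If $z\in C^\beta$ with $\kappa<\beta<1$, then $K_m*dz$ converges uniformly to a function $K*dz$, and $\|K*dz\|_{C^{\beta-\kappa}}\le C\|K\|_\kappa\|z\|_{C^\beta}$.
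\end{lemma}

\begin{proof}
We have $(L_l*dz)^{(j)}(t)=\int_0^{\mu_l} L_l^{(j+1)}(r)(z(t-r)-z(t))\,dr$, which gives \eqref{conv1}. The second claim follows by summing over $l<m$, since $|z|_l\le2^{m-l}|z|_m$. For the last one, sum the bounds $C\mu_l^{\beta-\kappa}\min\{1,|I|/\mu_l\}$ on the increments of $L_l*dz$.
\end{proof}

A \emph{box} is a product $B$ of bounded half-open intervals $(x,y]$, and $|B|$ is its volume. For a scalar or vector measure $\nu$ of locally finite variation on $\RR^n$, a cube $Q$ and $\eta>0$, put
\[
|\nu|_{Q,\eta}=\sup\{|\nu(B)|/|B|^\eta: B\subset Q\text{ a box}\}.
\]
This quantity is submultiplicative under tensor products. It is subadditive when $Q$ is divided into smaller cubes.

\begin{lemma}\label{box}
Let $Q=\prod_vQ_v$ with $Q_v=(x_v,x_v+\mu_m]$ and $m\ge0$.

(i) For a scalar function $g$ we have
\[
|g\nu|_{Q,\eta}\le C|\nu|_{Q,\eta}\max_{\mathcal J\subset\{1,\dots,n\}}\mu_m^{|\mathcal J|}\sup_Q|\partial_{\mathcal J}g|,
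\]
where $\partial_{\mathcal J}=\prod_{v\in\mathcal J}\partial_v$ and these derivatives are assumed continuous.

(ii) If $Q\subset(0,T]^n$, $B\subset Q$ is a box and $\Upsilon$ is multilinear of norm at most $1$, then
\[
\Big|\int_B\Upsilon(g_1(t_1),\dots,g_n(t_n),\nu(dt))\Big|\le C|\nu|_{Q,\eta}\prod_v\|g_v\|_{m,Q_v}.
\]
\end{lemma}

\begin{proof}
In each variable use $g(t)=g(x_v+\mu_m)-\int_{Q_v}1_{\{t\le r\}}g'(r)\,dr$. The integral over $B$ becomes a superposition of the values $\nu(B\cap\prod_v(x_v,r_v])$. These are bounded by $|\nu|_{Q,\eta}|B|^\eta$, which proves (i). They are also bounded by $|\nu|_{Q,\eta}\prod_v(r_v-x_v)^\eta$, and
\[
\int_{Q_v}(r-x_v)^\eta|g_v'(r)|\,dr\le\eta^{-1}\|g_v\|_{m,Q_v}.
\]
This proves (ii) when $B$ stays away from the lower faces of $Q$. Dominated convergence gives the general case.
\end{proof}

\section{The equation for Lipschitz paths $\omega$}\label{smooth}

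Fix an integer $N\ge2$ and numbers $\beta,\eta>0$ with
\begin{equation}\label{par}
\theta:=\beta-\kappa>0,\qquad \gamma:=\beta+(N-1)\theta,\qquad \gamma+N\eta<1<\gamma+\theta .
\end{equation}
Let $G\in C_b^{N+1}(V;\ell^2(Y))$, and let $b:V\to Y$ be bounded and Lipschitz. In this section $\omega:\RR\to\ell^2$ is locally Lipschitz and $K=(1-\chi_h)S$ with $h\in\NN\cup\{\infty\}$. The case of interest is $h=\infty$, that is, $K=S$. Finite $h$ serves only to identify the It\^o solution.

Let $\cT_n$ be the set of rooted trees with vertex set $\{1,\dots,n\}$. All trees below have at most $N$ vertices. We write $o$ for the root, $n_v$ for the number of children of a vertex $v$, and $E(\tau)$ for the set of edges. An edge $e$ joins a parent $e^-$ to a child $e^+$, and $t_e=t_{e^-}-t_{e^+}$ for $t\in\RR^\tau$. For $\cE\subset E(\tau)$, we denote by $\tau\setminus\cE$ the set of rooted trees left after removing the edges in $\cE$.

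Let $\lambda\in\Lambda^{E(\tau)}$, and let $g_v:V^{n_v}\to\ell^2(Y)$ be bounded symmetric multilinear maps. For $i\in\NN^\tau$ define, starting from the leaves,
\[
y_v=\big[g_v\big((P_{\lambda_e}y_{e^+})_{e:\,e^-=v}\big)\big]_{i_v},\qquad \Upsilon^\tau_\lambda(g)_i=y_o .
\]
By induction $\sum_i|\Upsilon^\tau_\lambda(g)_i|^2\le\prod_v\|g_v\|^2$. Hence $\Upsilon^\tau_\lambda(g)$ is an operator from $\ell^2(\NN^\tau)$ to $Y$ of norm at most $\prod_v\|g_v\|$.

For trees with at least two vertices choose bounded measurable \emph{constants} $c^\tau:\Lambda^{E(\tau)}\to\ell^2(\NN^\tau)$, compatible with relabelling of the vertices. Writing $\pi$ also for its powers, we define the \emph{counterterm}
\begin{equation}\label{ct}
\cC(x)=\sum_{n=2}^N\frac1{n!}\sum_{\tau\in\cT_n}\int\Upsilon_\lambda^\tau\big((D^{n_v}G(x))_v\big)\,c^\tau(\lambda)\,\pi(d\lambda).
\end{equation}
It is bounded and Lipschitz from $V$ to $Y$. By Picard iteration, the equation
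\begin{equation}\label{cl}
u(t)=S(t)u_0+\int_0^tK(t-r)\big(G(u(r))\omega'(r)+b(u(r))+\cC(u(r))\big)\,dr
\end{equation}
has a unique solution in $C([0,T];V)$. We call it the classical solution.

Next we define $\ell^2(\NN^\tau)$-valued measures $\zeta^\tau_m$ on $\RR^\tau$, suppressing their dependence on $\lambda$. Let $\diag$ be the image of Lebesgue measure under $t\mapsto(t,\dots,t)$. Put $\zeta_\infty^\tau=\omega'(t)\,dt$ if $\tau$ has one vertex, and $\zeta^\tau_\infty=c^\tau\diag$ otherwise. With $k_e=1_{(0,\infty)}(1-\chi_h)k_{\lambda_e}$ and $m\ge0$, set
\begin{equation}\label{zeta}
\zeta_m^\tau=\sum_{\cE\subset E(\tau)}\ \prod_{e\in\cE}(\chi_mk_e)(t_e)\bigotimes_{\sigma\in\tau\setminus\cE}\zeta_\infty^\sigma .
\end{equation}
This measure is supported where $0\le t_e\le\mu_m$ for all $e$. The one-dimensional marginals of the total variation of $\zeta_m^\tau-\zeta_\infty^\tau$ have densities which are locally $O(\mu_m^{1-\kappa})$. Let $\ell_{m,e}=(\chi_m-\chi_{m+1})k_e$. Inserting $\chi_mk_e=\chi_{m+1}k_e+\ell_{m,e}$ into \eqref{zeta} gives
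\begin{equation}\label{chen}
\zeta_m^\tau=\sum_{\cE\subset E(\tau)}\ \prod_{e\in\cE}\ell_{m,e}(t_e)\bigotimes_{\sigma\in\tau\setminus\cE}\zeta_{m+1}^\sigma .
\end{equation}
This identity takes the place of the Chen equality. We call $X=(K,\zeta)$ a \emph{smooth enhancement} and put
\[
\|X\|_T=\|K\|_\kappa+\sum_{n\le N}\sum_{\tau\in\cT_n}\int\sup_{m\ge0}\sup_Q\frac{|\zeta_m^\tau|_{Q,\eta}}{\mu_m^{\beta+(n-1)\theta}}\,\pi(d\lambda),
\]
where $Q$ runs over all cubes of side $\mu_m$ in $(-T,T]^n$. This norm is finite because $\gamma+N\eta<1$.

For functions $g_v$ on $(0,T]$ with values in the symmetric $n_v$-linear maps, define a $Y$-valued path by its increments
\[
\langle\zeta_m^\tau,g\rangle(I)=\int\pi(d\lambda)\int_{(0,T]^\tau}1_I(t_o)\,\Upsilon_\lambda^\tau\big((g_v(t_v))_v\big)\,\zeta_m^\tau(dt).
\]
For $\phi:(0,T]\to V$ with $\|\phi\|_m<\infty$ let
\[
F_m^n[\phi]=\frac1{n!}\sum_{\tau\in\cT_n}\big\langle\zeta_m^\tau,(D^{n_v}G(\phi))_v\big\rangle,\qquad F_m=\sum_{n=1}^NF_m^n .
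\]
When two sets of data are compared, $\Delta$ denotes the difference of the corresponding objects.

\begin{lemma}\label{mult}
Let $\tau\in\cT_n$, $I\subset[t-\mu_m,t]$ and $J=[t-(N+1)\mu_m,t+\mu_m]$. Then
\begin{equation}\label{m1}
|\langle\zeta^\tau_m,g\rangle(I)|\le C\|X\|_T\,\mu_m^{\beta+(n-1)\theta}\prod_v\|g_v\|_{m,J},
\end{equation}
and the same holds with $\Delta\zeta$ and $\Delta X$. If $\|X\|_T$ and $\sup_r(r\wedge\mu_m)|\phi'(r)|$ are at most $M$ for both sets of data, then
\begin{equation}\label{m2}
\begin{split}
|F^n_m[\phi](I)|&\le C_M\,\mu_m^{\beta+(n-1)\theta},\\
|\Delta F^n_m[\phi](I)|&\le C_M\,\mu_m^{\beta+(n-1)\theta}(\|\Delta\phi\|_{m,J}+\|\Delta X\|_T).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The part of the support where $t_o\in I$ is covered by a bounded number of dyadic cubes of side $\mu_m$, all contained in $J^n$. Lemma \ref{box}(ii) gives \eqref{m1}. For $k\le N-1$ the chain rule yields
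\begin{equation}\label{m3}
\|D^kG(\phi)\|_{m}\le C_M,\qquad\|\Delta D^kG(\phi)\|_{m,J}\le C_M\|\Delta\phi\|_{m,J}.
\end{equation}
Now \eqref{m2} follows by multilinearity.
\end{proof}

The next lemma says that $F_m[\phi]$ agrees with $F_{m+1}[\phi+L_m*dF_m[\phi]]$ up to order $N$.

\begin{lemma}\label{alg}
Let $\psi_j=L_m*dF_m^j[\phi]$. Then
\[
F_m[\phi]=\sum_{n=1}^N\frac1{n!}\sum_{\sigma\in\cT_n}\sum\Big\langle\zeta^\sigma_{m+1},\Big(\frac{1}{p_v!}D^{n_v+p_v}G(\phi)(\psi_{j_{v,1}},\dots,\psi_{j_{v,p_v}},\cdot)\Big)_{v}\Big\rangle .
\]
The inner sum runs over all $p_v\ge0$ and $j_{v,k}\ge1$ for which the \emph{order} $n+\sum_{v,k}j_{v,k}$ is at most $N$.
\end{lemma}

\begin{proof}
Group the terms of \eqref{chen} by the component $\sigma$ of the root, and apply \eqref{chen} again to each branch $\tau_e$ attached to $\sigma$ by an edge $e$. This gives
\[
\zeta_m^\tau=\sum_{\sigma}\zeta_{m+1}^\sigma\otimes\bigotimes_{e}\ell_{m,e}(t_e)\,\zeta_m^{\tau_e}.
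\]
Insert this into $F_m^{n'}[\phi]$. If $p_v$ branches are attached at $v\in\sigma$, order them in all possible ways and divide by $p_v!$. A pair $(\tau,\sigma)$ with ordered branches consists of a tree in $\cT_n$, trees in the sets $\cT_{j_{v,k}}$, and a distribution of the $n'$ labels among them. There are $n'!/(n!\prod j_{v,k}!)$ distributions, and all contribute equally. So the weight $1/n'!$ becomes $1/(n!\prod p_v!\prod j_{v,k}!)$. Finally, sum and integrate over a branch with $j$ vertices, with weight $1/j!$. Since $\int\ell_{m,e}P_{\lambda_e}\pi(d\lambda_e)=L_m$, the result is $\psi_j(t_{e^-})$.
\end{proof}

\begin{lemma}\label{class}
Let $u$ solve \eqref{cl}. Put $z=\int_0^\cdot(G(u)\omega'+b(u)+\cC(u))\,dr$ and $u_m=S(\cdot)u_0+K_m*dz$. Then $|z-F_m[u_m]-\int_0^\cdot b(u)\,dr|_m=o(\mu_m)$.
\end{lemma}

\begin{proof}
Replacing $\zeta_m$ by $\zeta_\infty$ changes $F_m[u_m](I)$ by $O(\mu_m^{1-\kappa}|I|)$ and turns it into $\int_I(G(u_m)\omega'+\cC(u_m))\,dr$. It remains to note that $u_m\to u$ uniformly.
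\end{proof}

\section{Existence and uniqueness of global solutions}

We now take the property in Lemma \ref{class} as the definition of a solution. Our assumptions form Hypothesis {\bf H}:
\begin{enumerate}
\item $S$ is analytic, $Y=V_{\delta_0}$ with $\delta_0>-\kappa$, and \eqref{par} holds.
\item $G\in C_b^{N+1}(V;\ell^2(Y))$, and $b:V\to Y$ is bounded and Lipschitz.
\item $X=(K,\zeta)$ is a limit of smooth enhancements in the norm $\|\cdot\|_T$.
\end{enumerate}
The constants $c^\tau$ of the approximations in (3) need not converge. By \eqref{m1}, the paths $\langle\zeta_m^\tau,g\rangle$ and $F_m[\phi]$ extend continuously to such $X$, and Lemmata \ref{mult} and \ref{alg} remain true. For $u_0\in V$ and a path $z$ we write
\[
u_m=S(\cdot)u_0+K_m*dz,\qquad R_m=z-F_m[u_m].
\]

\begin{definition}\label{def}
A solution driven by $X$ is a pair $(u,z)$ with $z\in C^\beta([0,T];Y)$, $z(0)=0$ and $u=S(\cdot)u_0+K*dz$, such that
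\[
\Big|R_m-\int_0^\cdot b(u)\,dr\Big|_m=o(\mu_m)\qquad\text{as }m\to\infty .
\]
\end{definition}

Thus $z$ represents $\int b(u)\,dr+\int G(u)\,d\omega$, and $u$ is given by variation of constants. We say that the data are \emph{bounded by $M$} if $\|X\|_T$, $|u_0|$, $\sup|b|$ and the Lipschitz constant of $b$ are at most $M$. In that case analyticity and Lemma \ref{conv} give
\begin{equation}\label{der}
|u_m'(t)|\le C_M\big(t^{-1}+\mu_m^{-1-\kappa}|z|_m\big).
\end{equation}
The following comparison of two consecutive scales is proved in the Appendix. It holds for any path $z$.

\begin{lemma}\label{step}
Assume {\bf H}. Let $m\ge0$ and $\mu=\mu_m$, let the data be bounded by $M$, and suppose $|z|_m\le M\mu^\beta$.

(i) We have $|R_m-R_{m+1}|_m\le C_M\,\mu^\theta(\mu^\gamma+|R_m|_m)$.

(ii) Consider two such sets of data and paths, both with $|R_m|_m\le M\mu^\gamma$. For $I\subset[t-\mu,t]$ and $J=[t-4N\mu,t+4N\mu]$,
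\begin{align*}
|\Delta(R_m-R_{m+1})(I)|\le{}& C_M\,\mu^\theta|\Delta R_m|_{m,J}\\
&+C_M\,\mu^\gamma\Big(\mu^\theta+\frac{\mu}{t+\mu}\Big)\big(\|\Delta u_m\|_{m,J}+\|\Delta X\|_T\big).
\end{align*}
\end{lemma}

The a priori bound holds on all of $[0,T]$ at once, so no concatenation will be needed.

\begin{lemma}\label{apriori}
Assume {\bf H}. There are $m_0$ and $C$, depending on $M$, such that every solution with data bounded by $M$ satisfies
\begin{equation}\label{ap}
|z|_m\le C\mu_m^\beta,\qquad \Big|R_m-\int_0^\cdot b(u)\,dr\Big|_m\le C\mu_m^{\gamma+\theta}\qquad(m\ge m_0).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{der} and \eqref{m2} there is $C_0=C_0(M)$ such that $|z|_m\le\mu_m^\kappa$ implies $|F_m[u_m]|_m\le C_0\mu_m^\beta$. Call $m$ \emph{good} if $|z|_l\le2C_0\mu_l^\beta$ for all $l\ge m$. All large $m$ are good, because $z\in C^\beta$, $\kappa<\beta<1$ and $|R_l|_l=O(\mu_l)$.

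Suppose that $m+1$ is good and $m\ge m_0$. Then $|z|_l\le4C_0\mu_l^\beta$ for $l\ge m$, so Lemma \ref{step}(i) applies at these scales with a constant depending only on $M$. The number $r=\sup_{l\ge m}\mu_l^{-\gamma}|R_l|_l$ is finite, and $R_k\to\int_0^\cdot b(u)$ uniformly. Telescoping and using $\gamma+\theta>1$, we get for $l\ge m$
\[
\Big|R_l-\int_0^\cdot b(u)\Big|_l\le\sum_{k\ge l}2^{k-l}|R_k-R_{k+1}|_k\le C\mu_l^{\gamma+\theta}(1+r).
\]
Hence $r\le M+C\mu_{m_0}^\theta(1+r)$, and $r\le2M+1$ if $m_0$ is large in terms of $M$. We also choose $m_0$ so that $4C_0\mu_{m_0}^\theta\le1$ and $(2M+1)\mu_{m_0}^{\gamma-\beta}\le C_0$. Then $|z|_m\le\mu_m^\kappa$, and therefore
\[
|z|_m\le C_0\mu_m^\beta+r\mu_m^\gamma\le2C_0\mu_m^\beta .
\]
So $m$ is good. Downward induction to $m_0$ proves both bounds.
\end{proof}

\begin{lemma}\label{stab}
Assume {\bf H}. Let $(u,z)$ and $(\tilde u,\tilde z)$ be solutions whose data $(X,u_0,b)$ and $(\tilde X,\tilde u_0,\tilde b)$ are bounded by $M$. Then $\|\Delta z\|_{C^\beta}+\sup_{[0,T]}|\Delta u|\le C_M\cD$, where
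\[
\cD=\|\Delta X\|_T+|\Delta u_0|+\sup_{t\le T}|b(u(t))-\tilde b(u(t))| .
\]
\end{lemma}

\begin{proof}
Let $m_1\ge m_0$. The constants $C$ in this proof do not depend on $m_1$. A star on a norm means that the weight $e^{-t/\mu_{m_1}}$ is inserted in the supremum, where for an increment $t$ is the right endpoint of the interval. The weight varies by a bounded factor over distances of order $\mu_{m_1}$. By Lemma \ref{apriori} the numbers
\[
Z=\sup_{m\ge m_1}\mu_m^{-\beta}|\Delta z|^*_m,\qquad r=\sup_{m\ge m_1}\mu_m^{-\gamma}|\Delta R_m|^*_m
\]
are finite, and $z,\tilde z$ are bounded in $C^\beta$ in terms of $M$. For $l<m_1$, a geometric series gives $|\Delta z|_l^*\le C|\Delta z|_{m_1}^*$. Therefore \eqref{conv1} yields, for $m\ge m_1$,
\[
\|\Delta u_m\|_m^*\le C\cD+C\sum_{l<m}\mu_l^{-\kappa}|\Delta z|_l^*\le CU,\qquad U:=\cD+\mu_{m_1}^\theta Z .
\]
Letting $m\to\infty$, we obtain the same weighted bound for $\Delta u$, and hence for $b(u)-\tilde b(\tilde u)$.

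Now telescope as before, using Lemma \ref{step}(ii). When an interval of length at most $\mu_m$ is cut into pieces of length $\mu_k$, the factors $\mu_k/(t+\mu_k)$ add up to at most $C(1+k-m)$. Thus
\[
|\Delta R_m|_m^*\le C\mu_mU+C\sum_{k\ge m}\Big(2^{k-m}\mu_k^{\gamma+\theta}(r+U)+(1+k-m)\mu_k^\gamma U\Big).
\]
This gives $r\le CU+C\mu_{m_1}^\theta r$. From $z=F_m[u_m]+R_m$ and \eqref{m2} we also get $Z\le CU+r$. If $m_1$ is large in terms of $M$, it follows first that $r\le CU$ and then that $Z\le C\cD$. Removing the weight costs a factor depending only on $M$ and $T$.
\end{proof}

\begin{theorem}\label{exist}
Under Hypothesis {\bf H}, for every $u_0\in V$ there is a unique solution driven by $X$ on $[0,T]$. It satisfies $u-S(\cdot)u_0\in C^\theta([0,T];V)$ and is Lipschitz in $(X,u_0)$ on bounded sets. If smooth enhancements $X^n$ converge to $X$, their classical solutions converge to $u$ uniformly on $[0,T]$ and uniformly for $u_0$ in bounded sets.
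\end{theorem}

\begin{proof}
By Lemma \ref{class}, the classical solutions $(u^n,z^n)$ are solutions in the sense of Definition \ref{def}. By Lemma \ref{stab} they converge to a pair $(u,z)$. They satisfy \eqref{ap} with constants independent of $n$, and for fixed $m$ these inequalities pass to the limit by \eqref{m2}. Since $\gamma+\theta>1$, the pair $(u,z)$ is a solution. The other claims follow from Lemmata \ref{stab} and \ref{conv}.
\end{proof}

For a Lipschitz path write $(\omega\otimes\omega)(s,t)=\int_s^t(\omega(r)-\omega(s))\otimes d\omega(r)\in\ell^2(\NN^2)$.

\begin{coro}\label{det}
Let $\beta'\in(1/3,1/2]$, $\delta>1-2\beta'$, $G\in C^3_b(V;\ell^2(V_\delta))$ and $b=0$. Let $\omega^n$ be Lipschitz paths on $[0,T]$ such that $\omega^n$ converges in the $\beta'$-H\"older norm and $\omega^n\otimes\omega^n$ converges in the $2\beta'$-H\"older norm. Then their enhancements with $K=S$ and $c^\tau=0$ converge, and Theorem \ref{exist} applies for every $u_0\in V$.
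\end{coro}

\begin{proof}
Extend the paths as constants outside $[0,T]$. Take $N=2$, $\beta=\beta'-\eta$ and $1-2\beta'<\delta_1<\delta_0<\min\{\delta,1\}$. For small $\eta$ and $\kappa$, both \eqref{par} and $\delta_1+2\beta>1$ hold. Only the tree with two vertices needs attention. With $\nu=d\omega(t_1)\otimes d\omega(t_2)$ and $\nu_<=1_{\{t_2<t_1\}}\nu$, its measure is
\[
k_\lambda(0)\chi_m(t_1-t_2)\,\nu_<+\sum_{l\ge m}\big[(\chi_l-\chi_{l+1})(k_\lambda-k_\lambda(0))\big](t_1-t_2)\,\nu .
\]
The value $\nu_<(I_1\times I_2)$ is the transposed area over $I_1\cap I_2$ plus the values of $\nu$ on at most two sub-boxes. So $|\nu|_{Q,\eta}+|\nu_<|_{Q,\eta}\le C\mu_l^{2\beta}$ on squares of side $\mu_l$. By Lemma \ref{rep}, the $j$th derivative of the $l$th bracket is $O(\mu_l^{\delta_1-j})$. Inside a square of side $\mu_m$, its support is covered by $O(2^{l-m})$ squares of side $\mu_l$. Lemma \ref{box}(i) now gives
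\[
|\zeta^\tau_m|_{Q,\eta}\le C\mu_m^{2\beta}+C\sum_{l\ge m}2^{l-m}\mu_l^{\delta_1+2\beta}\le C\mu_m^{2\beta}.
\]
The estimate is linear in $(\nu,\nu_<)$, so it also applies to differences.
\end{proof}

\begin{remark}
Corollary \ref{det} covers the existence theorem of \cite{GLS}. There $\delta>1-\beta'$, and the areas twisted by $S$ are assumed to converge. Testing with one eigenvector of $A$ shows that the areas with a kernel $e^{-\lambda_1(t_1-t_2)}$ converge. These differ from $\omega^n\otimes\omega^n$ by a Young integral, so $\omega^n\otimes\omega^n$ converges too. The two solutions coincide, since both are limits of the same classical solutions.
\end{remark}

\section{Fractional Brownian motion with Hurst index in $(1/4,1)$. Examples and counterexamples}

Let $\omega=(\sqrt{q_i}B_i)_{i\in\NN}$, where $\sum q_i<\infty$ and the $B_i$ are independent two-sided scalar fBms with Hurst parameter $H$. We work on the canonical space $\Omega$ of continuous paths $\RR\to\ell^2$ vanishing at $0$, with the measure preserving shifts $\Theta_t\omega=\omega(t+\cdot)-\omega(t)$. Assume \eqref{range} and put
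\begin{equation}\label{N}
\kappa_0=\max\{0,-\delta,2H-1\},\qquad\theta_0=H-\kappa_0,\qquad N=1+\Big\lfloor\frac{1-H}{\theta_0}\Big\rfloor .
\end{equation}
Condition \eqref{range} says exactly that $\theta_0>0$ and $H+\theta_0>1/2$. We have $N\ge2$ and $H+(N-1)\theta_0\le1<H+N\theta_0$. If $\delta\ge0$, then $N=2$ for $H>1/3$ and $N=3$ for $1/4<H\le1/3$. We take
\[
\delta_0=-\kappa_0,\qquad\delta_1=-\kappa_0-\eta,\qquad\kappa=\kappa_0+2\eta,\qquad\beta=H-4\eta,
\]
with $\eta>0$ small in terms of $H$ and $\delta$. Then $V_\delta\subset Y$, \eqref{par} holds, and $\gamma\le1-4N\eta$.

Let $\rho$ be smooth, supported in $[-1,1]$ and of integral $1$. For $0<\eps\le1$ put $\rho_\eps=\eps^{-1}\rho(\cdot/\eps)$ and $\omega^\eps=\rho_\eps*\omega$. Let $X^{\eps,h}$ be the enhancement of $\omega^\eps$ whose constants are fixed by
\begin{equation}\label{bphz}
\EE\,\zeta_0^\tau(\{t:0<t_o\le1\})=0 .
\end{equation}
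The term $\cE=\emptyset$ in \eqref{zeta} contributes $c^\tau$, and the other terms involve only smaller trees. So \eqref{bphz} determines deterministic constants recursively. We write $X^\eps=X^{\eps,\infty}$ and denote its counterterm by $\cC_\eps$. Its classical solution $u^\eps$ is the mild solution of
\begin{equation}\label{approx}
\frac{du^\eps}{dt}=Au^\eps+b(u^\eps)+\cC_\eps(u^\eps)+G(u^\eps)\frac{d\omega^\eps}{dt},\qquad u^\eps(0)=u_0 .
\end{equation}

The stochastic estimate concerns scalar measures. A \emph{decorated tree} carries on each edge a scalar kernel $k_e$, vanishing on $(-\infty,0]$, and on each vertex a noise $\xi_v=(\varrho_v*B_{i_v})'$. Here either $\varrho_v$ is a rescaled mollifier and we put $\eps_v=1$, or $\varrho_v$ is the difference of two rescaled mollifiers with scales at most $\eps_v\le1$. The mollifiers come from a fixed finite set. Define $\zeta_m^\tau$ by \eqref{zeta} and \eqref{bphz}, with $\xi_v$ in place of $\omega'$. This measure is multilinear in the $\xi_v$ and $k_e$. Put
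\[
\mathsf a=\prod_v\eps_v^{2\eta}\prod_e\|k_e\|_\kappa .
\]

\begin{lemma}\label{mom}
Let $\tau$ be a decorated tree with $n\le N$ vertices, and let $p<\infty$. For every box $B$ in a dyadic cube of side $\mu_m\le1$,
\[
\|\zeta_m^\tau(B)\|_{L^p(\Omega)}\le C_p\,\mathsf a\,|B|^{2\eta}\mu_m^{\beta+(n-1)\theta}.
\]
\end{lemma}

The proof is given in the Appendix.

\begin{lemma}\label{cauchy}
For $\eps'\le\eps$ and $h\le h'$,
\[
\EE\|X^{\eps,h}-X^{\eps',h'}\|_T\le C\big(\eps^{2\eta}+1_{\{h\ne h'\}}\mu_h^\eta\big).
\]
The two enhancements may be built from different mollifiers.
\end{lemma}

\begin{proof}
For a decorated tree consider the ratios $|\zeta^\tau_m(B)|\,|B|^{-\eta}\mu_m^{-\beta-(n-1)\theta}$, where $m\ge0$ and $B\subset(-T,T]^n$ has sides at most $\mu_m$. First let $B$ run over products of dyadic intervals. By Lemma \ref{mom}, the $p$th moments of the ratios add up to at most
\[
C\mathsf a^p\sum_{m\ge0}\ \sum_{l_1,\dots,l_n\ge m}2^{-(p\eta-1)(l_1+\dots+l_n)}\le C\mathsf a^p\qquad(p>1/\eta).
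\]
Up to a countable set, every interval is a disjoint union of dyadic intervals with at most two of each length. The marginals of $|\zeta^\tau_m|$ have no atoms. So a general box $B$ splits, up to a null set, into dyadic boxes $B'$ with $\sum|B'|^\eta\le C|B|^\eta$. Hence the supremum of all the ratios has $L^2$ norm at most $C\mathsf a$.

Now fix $\lambda$. By multilinearity, the component $i\in\NN^\tau$ of $\Delta\zeta^\tau_m$ is $\prod_v\sqrt{q_{i_v}}$ times a sum of at most $2N$ measures of decorated trees. In each of them one vertex or one edge carries a difference. Lemma \ref{rep} gives $\|(\chi_h-\chi_{h'})k_\lambda\|_\kappa\le C\mu_h^\eta$, and the same bound holds for $\|\Delta K\|_\kappa$. To conclude, sum the second moments over $i$, using $\sum q_i<\infty$, and integrate over $\lambda$.
\end{proof}

\begin{theorem}\label{main}
Assume \eqref{range}, and let $\kappa_0$ and $N$ be given by \eqref{N}. Let $G\in C_b^{N+1}(V;\ell^2(V_\delta))$, and let $b:V\to V_{-\kappa_0}$ be bounded and Lipschitz. There is a shift-invariant Borel set $\Omega_0$ of full measure, independent of $G$ and $b$, with the following properties.

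(i) For $\omega\in\Omega_0$ and every $T$, the enhancements $X^{\eps}(\omega)$ converge to a limit $X(\omega)$ along $\eps=2^{-k}$. For every $u_0\in V$ there is a unique global solution $u=\varphi(\cdot,\omega,u_0)$ driven by $X(\omega)$.

(ii) The solutions of \eqref{approx} converge to $\varphi$ uniformly on bounded sets of $(t,u_0)$. This holds on $\Omega_0$ along $\eps=2^{-k}$, and in probability as $\eps\to0$. Up to a null set, the limit does not depend on $\rho$.

(iii) The map $\varphi$ is a random dynamical system. It is measurable, continuous in $(t,u_0)$ and Lipschitz in $u_0$ on bounded sets, and
\[
\varphi(t+r,\omega,u_0)=\varphi(t,\Theta_r\omega,\varphi(r,\omega,u_0))\qquad(t,r\ge0,\ \omega\in\Omega_0,\ u_0\in V).
\]
\end{theorem}

\begin{proof}
Let $\Omega_0$ be the set where $(X^{2^{-k}})_k$ is Cauchy in $\|\cdot\|_T$ for all $T\in\NN$. It has full measure by Lemma \ref{cauchy}. Shifting $\omega$ translates the measures $\zeta^\tau_m$ along the diagonal, and the norms involve all cubes, not only dyadic ones. So $\Omega_0$ is invariant. Parts (i) and (ii), and the continuity claims, follow from Theorem \ref{exist} and Lemma \ref{cauchy}. Since $(\Theta_r\omega)^\eps$ has derivative $(\omega^\eps)'(r+\cdot)$, equation \eqref{approx} defines a measurable cocycle for each $\eps$. Both properties pass to the limit by (ii).
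\end{proof}

The normalization \eqref{bphz} involves $\chi$, and in general $\varphi$ may depend on this choice. For Brownian motion it produces the It\^o solution.

\begin{theorem}\label{ito}
In Theorem \ref{main} let $H=1/2$, so that $\delta>-1/2$. For every $u_0\in V$, the process $u=\varphi(\cdot,\cdot,u_0)$ is adapted to the augmented filtration of $\omega$. For all $t\ge0$ and $x^*\in V^*$ it satisfies almost surely
\begin{align*}
\langle u(t),x^*\rangle={}&\Big\langle S(t)u_0+\int_0^tS(t-r)b(u(r))\,dr,\ x^*\Big\rangle\\
&+\sum_i\int_0^t\langle S(t-r)G_i(u(r)),x^*\rangle\,d\omega_i(r),
\end{align*}
with It\^o integrals. In particular, if $V$ is a Hilbert space, the mild It\^o solution of \eqref{eq} generates a random dynamical system.
\end{theorem}

\begin{proof}
The value at time $t$ of a classical solution depends only on the noise up to time $t+\eps$. So all limits as $\eps\to0$ are adapted.

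Fix $h<\infty$ and let $4\eps<\mu_h$. The kernels $k_e$ vanish on $(0,\mu_h/2]$. In the term $\cE=E(\tau)$ of \eqref{zeta}, the noise at the root is therefore independent of all other noises, and this term is centered. By induction, all constants $c^\tau$ of $X^{\eps,h}$ vanish. For $m>h$ we also have $\chi_mk_e=0$. Hence $K_m=K$, and $\zeta^\tau_m=0$ whenever $\tau$ has an edge.

Let $(u^h,z^h)$ be the solution driven by $X^{0,h}=\lim_{\eps\to0}X^{\eps,h}$. Then $u^h$ is $C^1$ on $(0,T]$, and Definition \ref{def} reduces to
\[
z^h=\int_0^\cdot b(u^h)\,dr+\int_0^\cdot G(u^h)\,d\omega .
\]
The last integral is a Riemann--Stieltjes integral, improper at $0$. For bounded adapted integrands which are $C^1$ on $(0,T]$, such integrals agree with It\^o integrals, by integration by parts. So $u^h$ satisfies the asserted identity with $(1-\chi_h)S$ in place of $S$ in both integrals.

By Lemmata \ref{cauchy} and \ref{stab}, $u^h\to u$ uniformly in probability as $h\to\infty$. The coefficients are bounded, and $\|S(t)\|_{L(Y,V)}\le Ct^{-\kappa_0}$ with $\kappa_0<1/2$. The It\^o isometry and dominated convergence therefore allow us to pass to the limit.
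\end{proof}

\begin{theorem}\label{WZ}
In Theorem \ref{main} let $\delta\ge1-2H$. Then $\cC_\eps$ converges pointwise to a bounded Lipschitz map $\cC_0$. For all $\omega\in\Omega_0$ and $u_0\in V$, the solutions of \eqref{approx} \emph{without} the term $\cC_\eps$ converge along $\eps=2^{-k}$, locally uniformly in time. Their limit is the random dynamical system of Theorem \ref{main} with drift $b-\cC_0$.
\end{theorem}

\begin{proof}
Here $\theta_0=\min\{H,1-H\}$, so $N\le3$. The constants of trees with three vertices vanish by the symmetry $\omega\mapsto-\omega$. Let $\Psi_\eps$ be the covariance function of $(\rho_\eps*B_1)'$. By \eqref{ct} and \eqref{bphz},
\begin{equation}\label{ct2}
\cC_\eps(x)=-\sum_iq_i\,DG_i(x)M_\eps G_i(x),\qquad M_\eps=\int_0^\infty\chi(t)\Psi_\eps(t)S(t)\,dt .
\end{equation}
It suffices to show that $M_\eps$ is bounded in $L(V_{1-2H},V)$ and converges strongly. Indeed, the $\cC_\eps$ are then uniformly bounded, uniformly Lipschitz and convergent on compact sets. Lemma \ref{stab}, applied to $(X,b-\cC_0)$ and $(X^\eps,b-\cC_\eps)$, gives the result.

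We have $\Psi_\eps(t)=\eps^{2H-2}w''(t/\eps)$ with the even function $w=\frac12|\cdot|^{2H}*\rho*\rho(-\,\cdot)$. So $|\Psi_\eps(t)|\le Ct^{2H-2}$, and $\Psi_\eps$ converges pointwise on $(0,\infty)$. Since $\chi(t)-e^{-at}=O(t)$ and $\kappa_0<2H$, replacing $\chi(t)$ by $e^{-at}$ changes $M_\eps$ by a family which converges in $L(Y,V)$. What remains is $\Phi_\eps(A_0)$, where
\[
\Phi_\eps(z)=\int_0^\infty e^{-zt}\Psi_\eps(t)\,dt=z^{1-2H}f(\eps z),\qquad f(z)=z^{2H}\int_0^\infty e^{-zt}w'(t)\,dt .
\]
Let $z$ lie in a sector of half-angle less than $\pi/2$. The function $w'(t)-Ht^{2H-1}$ is integrable on $(0,\infty)$. Hence $f(z)=c_H+O(|z|^{2H})$ with $c_H=H\,\Gamma(2H)$. Since $|w'(t)|\le Ct$, we also have $f(z)=O(|z|^{2H-2})$. Thus $f_0(z)=f(z)-c_H/(1+z)$ decays like a power at $0$ and at $\infty$. The Cauchy integral shows that $f_0(\eps A_0)$ is uniformly bounded and that $f_0(\eps A_0)A_0^{-1}\to0$. As $D(A)$ is dense, $f(\eps A_0)\to c_H\,{\rm id}$ boundedly and strongly. Finally, $\Phi_\eps(A_0)=f(\eps A_0)A_0^{1-2H}$.
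\end{proof}

\subsection{Examples}

Let $A$ be the Neumann Laplacian on $V=C([0,1])$. First take $G_i(u)(x)=g_i(x,u(x))$. Suppose that the functions $\partial_2^kg_i$, $k\le5$, are continuous, with sup norms that are square summable in $i$. No differentiability in $x$ is assumed. Then $G\in C_b^4(V;\ell^2(V))$, and Theorem \ref{main} applies with $\delta=0$ for every $H>1/4$.

Next take one noise, and let $G(u)$ be $g(u(0))$ times the Dirac mass at $0$, with $g\in C_b^\infty(\RR)$. This describes the heat equation with the boundary condition $-\partial_xu(t,0)=g(u(t,0))\,\omega'(t)$. The heat kernel is $O(t^{-1/2})$ for small $t$, so the Dirac mass lies in $V_\delta$ for every $\delta<-1/2$. Theorem \ref{main} applies for all $H>1/2$, and Theorem \ref{WZ} for $H>3/4$.

\subsection{Counterexamples}

\begin{theorem}\label{sharp}
Let $H\in(0,1)$, $\delta\in\RR$, $q_1=q_2=1$, $b=0$ and $u_0=0$. In each of the following cases there are $V$, $A$ and $G\in C_b^\infty(V;\ell^2(V_\delta))$ such that the solutions of \eqref{approx} satisfy $|u^\eps(1)|\to\infty$ in probability.

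(i) Condition \eqref{range} fails, and the $\cC_\eps$ are arbitrary deterministic counterterms of the form \eqref{ct}, of any order.

(ii) Condition \eqref{range} holds, $\delta<1-2H$, and the counterterm is omitted.

Except when $H>1/4$ and $\delta=\max\{1/2-2H,-H\}$, one can take $V$ to be a Hilbert space and $A$ self-adjoint with compact resolvent.
\end{theorem}

\begin{proof}
In the exceptional case let $E$ be the space of sequences $x$ for which $\sum x_j$ converges, with norm $\sup_n|\sum_{j\le n}x_j|$, and let $\alpha_j=(-1)^jj^{-1/2}$. Otherwise let $E$ be the Hilbert space with norm $(\sum j^2x_j^2)^{1/2}$, and let $\alpha_j=j^{-2}$. In both cases $\alpha\in E$, and $\Sigma(x)=\sum x_j$ is a continuous functional.

Let $A_E$ be multiplication by $(-\nu_j)$, with $\nu_j=2^{j^2}$. It generates an analytic semigroup. On the first space this follows by Abel summation, since the sequences $(e^{-t\nu_j})_j$ and $(t\nu_je^{-t\nu_j})_j$ have uniformly bounded variation. Multipliers on conditional bases are a standard source of counterexamples, see \cite{Haa}. Put
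\[
V=E\times\RR,\qquad A=A_E\oplus0,\qquad g=(\alpha_j\nu_j^{-\delta})_j\in E_\delta,\qquad k(t)=\sum_j\alpha_j\nu_j^{-\delta}e^{-\nu_jt}.
\]
For $H\le1/4$ use instead $E=\RR$, $A_E=-1$, $g=1$ and $k(t)=e^{-t}$. The spaces $V_\delta$ decrease as $\delta$ grows. So for $H>1/4$ we may assume that $\delta$ is equal or close to the relevant threshold. Write $u^\eps=(x^\eps,y^\eps)$.

(i) Take $G_1(x,y)=(g,0)$, $G_2(x,y)=(0,\arctan\Sigma(x))$, and $G_i=0$ for $i>2$. Every counterterm has first component zero and depends only on $x$. Hence
\[
Z^\eps(t):=\Sigma(x^\eps(t))=\int_0^tk(t-r)\,d\omega_1^\eps(r),
\]
and $y^\eps(1)$ is the sum of $\int_0^1\arctan Z^\eps\,d\omega_2^\eps$ and a function of $\omega_1$.

Let $H>1/4$, so that $-1<\delta<0$. For large $j$ and $\xi\in[\nu_j,2\nu_j]$, the $j$th term dominates in the Fourier transform $\hat k(\xi)=\sum_l\alpha_l\nu_l^{-\delta}/(\nu_l+i\xi)$. Indeed, the other terms add up to $O(2^{-cj}\nu_j^{-\delta-1})$. Therefore
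\begin{equation}\label{div}
\int_1^\infty|\hat k(\xi)|^2\xi^p\,d\xi\ge c\sum_{j\ge j_0}\alpha_j^2\,\nu_j^{p-1-2\delta}.
\end{equation}

If $H\ge1/2$, then \eqref{div} diverges for $p=1-2H$. The Gaussian variable $Z^\eps(1)$ has variance
\[
c\int|\widehat{1_{[0,1]}k}(\xi)|^2|\hat\rho(\eps\xi)|^2|\xi|^{1-2H}d\xi,
\]
and $\widehat{1_{[0,1]}k}-\hat k=O(1/|\xi|)$. By Fatou's lemma the variance tends to infinity, which proves the claim.

If $H<1/2$, the integral in \eqref{div} diverges for $p=2-4H$. This includes the case $H\le1/4$, where $\hat k(\xi)=(1+i\xi)^{-1}$. Since $\|k\|_\kappa<\infty$ for some $\kappa<H$, Lemma \ref{conv} shows that $Z^\eps$ converges uniformly, almost surely, to a continuous process $Z$. On $[1/2,1]$ it differs by a smooth function from the stationary Gaussian process with spectral density $c|\hat k(\xi)|^2|\xi|^{1-2H}$. By the divergence just noted, the Sobolev--Slobodetski seminorm of order $1/2-H$ of that process on $(1/2,1)$ has infinite second moment. A measurable seminorm of a Gaussian vector is either almost surely infinite or square integrable, by the zero-one law and Fernique's theorem \cite{Bo}. So the seminorm of $Z$ is almost surely infinite. The same is true of $\arctan Z$, because $Z$ is bounded.

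Put $f_\eps=1_{[0,1]}\arctan Z^\eps$. Conditionally on $\omega_1$, the variable $y^\eps(1)$ is Gaussian with variance $c\int|\hat f_\eps(\xi)|^2|\hat\rho(\eps\xi)|^2|\xi|^{1-2H}d\xi$. By Fatou's lemma this tends to infinity almost surely. Hence $|y^\eps(1)|\to\infty$ in probability, whatever the conditional mean is.

(ii) Take $G_1(x,y)=(g,\arctan\Sigma(x))$ and $G_i=0$ for $i>1$. For $\delta$ close to $1-2H$ we have $N\le3$. By \eqref{ct2}, the counterterm of Theorem \ref{main} is $(0,-m_\eps/(1+\Sigma(x)^2))$, where
\[
m_\eps=\int_0^\infty\chi k\Psi_\eps\,dt=\sum_jj^{-2}\nu_j^{-\delta}\Phi_\eps(\nu_j)+O(1).
\]
We have $\Phi_\eps(\nu_j)\ge0$ because $\Psi_\eps$ is positive definite, and $\Phi_\eps(\nu_j)\to c_H\nu_j^{1-2H}$. Fatou's lemma gives $m_\eps\to\infty$. With the counterterm the solutions converge, by Theorem \ref{main}. Omitting it adds $m_\eps\int_0^1(1+Z^\eps(t)^2)^{-1}dt$ to $y^\eps(1)$, and this tends to infinity in probability.
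\end{proof}

\begin{remark}\label{sk}
Theorem \ref{ito} fails for general $C_0$-semigroups, by a variant of Skorokhod's example (see \cite{GP}). On $V=\ell^2(\mathbb C)\times\ell^2(\mathbb C)$ take $A(x,y)=((ijx_j)_j,0)$, $G(x,y)=(0,x/(1+|x|^2))$ and one Brownian motion $B$. The It\^o solution starting at $(r_je_j,0)$ has $|y(2\pi)|=r_j|N_j|/(1+r_j^2)$, where the variables $N_j=\int_0^{2\pi}e^{ijt}dB$ are Gaussian, independent and identically distributed. For $r_j=(\log j)^{-1/4}$ these values are almost surely unbounded. So no version of the solution is continuous at $u_0=0$.
\end{remark}

\section{Appendix: Estimates across scales}

\begin{proof}[Proof of Lemma \ref{step}]
Constants may depend on $M$. Put $\phi=u_m$. Then $u_{m+1}=\phi+\psi$, where
\[
\psi=L_m*dz=\psi_1+\dots+\psi_N+\psi_*,\qquad\psi_j=L_m*dF_m^j[\phi],\qquad\psi_*=L_m*dR_m,
\]
and $R_m-R_{m+1}=F_{m+1}[\phi+\psi]-F_m[\phi]$. By \eqref{der}, \eqref{m2} and \eqref{conv1},
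\begin{equation}\label{a1}
\begin{gathered}
(r\wedge\mu)|\phi'(r)|\le C\Big(\mu^\theta+\frac\mu{r+\mu}\Big),\\
\|\psi_j\|_m\le C\mu^{j\theta},\qquad\|\psi_*\|_m\le C\mu^{-\kappa}|R_m|_m\le C\mu^\theta .
\end{gathered}
\end{equation}

Fix a tree with $n$ vertices and one of its vertices $v$. Let $p=N-n$ and $g=D^{n_v}G$. Since $n_v\le n-1$, we have $g\in C_b^{p+2}$. Consider the Taylor remainder
\[
\cR(x,y)=g(x+\mu^\theta y)-\sum_{k=0}^p\frac1{k!}D^kg(x)(\mu^\theta y)^{\otimes k}.
\]
Apply Taylor's formula to $g$, $Dg$ and $D^2g$. Uniformly in $x\in V$ and for bounded $y$, it gives
\begin{equation}\label{a2}
\cR,\ \cR_x,\ \cR_y,\ \cR_{xy},\ \cR_{yy}=O(\mu^{(p+1)\theta}),\qquad\cR_{xx}=O(\mu^{p\theta}).
\end{equation}
So $r_v=\cR(\phi,\mu^{-\theta}\psi)$ satisfies $\|r_v\|_m\le C\mu^{(p+1)\theta}$.

In $F_{m+1}[\phi+\psi]$ insert this Taylor expansion at every vertex, and expand the powers of $\psi$ into the $\psi_j$ and $\psi_*$. We obtain finitely many terms of four kinds. We estimate them by \eqref{m1}, using $\|\cdot\|_{m+1}\le\|\cdot\|_m$.
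\begin{enumerate}
\item[(a)] Terms of order at most $N$ without $r_v$ or $\psi_*$. Their sum is $F_m[\phi]$, by Lemma \ref{alg}.
\item[(b)] Terms of order greater than $N$ without $r_v$ or $\psi_*$. They are $O(\mu^{\beta+N\theta})=O(\mu^{\gamma+\theta})$.
\item[(c)] Terms with $\psi_*$ but without $r_v$. They are $O(\mu^\beta\|\psi_*\|_m)=O(\mu^\theta|R_m|_m)$.
\item[(d)] Terms with some $r_v$. They are $O(\mu^{\beta+(n-1)\theta+(p+1)\theta})=O(\mu^{\gamma+\theta})$.
\end{enumerate}
This proves (i).

For (ii) put $U=\|\Delta\phi\|_{m,J}+\|\Delta X\|_T$ and $J'=[t-(N+1)\mu,t+\mu]$. By \eqref{m2} and \eqref{conv1},
\[
\|\Delta\psi_j\|_{m,J'}\le C\mu^{j\theta}U,\qquad\|\Delta\psi_*\|_{m,J'}\le C\mu^{-\kappa}(|\Delta R_m|_{m,J}+\mu^\gamma U).
\]
We have $r_v'=\cR_x\phi'+\cR_y\,\mu^{-\theta}\psi'$. In the difference of two such expressions, $\cR_{xx}$ occurs only applied to $\Delta\phi$ and $\phi'$. So \eqref{a1} and \eqref{a2} give
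\[
\|\Delta r_v\|_{m,J'}\le C\mu^{(p+1)\theta}\big(U+\mu^{-\beta}|\Delta R_m|_{m,J}\big)+C\mu^{p\theta}\frac{\mu}{t+\mu}\,U .
\]
Now take differences in (b), (c) and (d), one factor at a time, using \eqref{m1} and \eqref{m3}. The terms (b) contribute at most $C\mu^{\gamma+\theta}U$. Since $\|\psi_*\|_m\le C\mu^{\gamma-\kappa}$, the terms (c) contribute at most $C\mu^{\gamma+\theta}U+C\mu^\theta|\Delta R_m|_{m,J}$. As $\gamma\ge\beta$, the terms (d) contribute at most the same amount plus $C\mu^{\gamma+1}(t+\mu)^{-1}U$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{mom}]
A \emph{forest} $\mathfrak f=(\tau_1,\dots,\tau_p)$ is a list of decorated trees with disjoint vertex sets. Let $n$ be its total number of vertices, $\mathsf a$ the product of the factors of its trees, and
\[
d=n\beta-(n-p)\kappa=p\beta+(n-p)\theta .
\]
Let $\cK^{\mathfrak f}_m$ be the joint cumulant of $\zeta_m^{\tau_1},\dots,\zeta_m^{\tau_p}$. It is a signed measure on $\RR^n$, invariant under diagonal translations. Since the noises are smooth, $\cK_m^{\mathfrak f}(B)\to\cK_\infty^{\mathfrak f}(B)$ for every box $B$.

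Put $s=(2-2H)\beta/H$. For small $\eta$ we have $s>1$ if $H<1/2$, and $0<s<1$ if $H\ge1/2$. For $j\in\ZZ^n$ let $Q^m_j=\mu_m(j+(0,1]^n)$ and
\[
W(j)=\sum_{\mathfrak t}\prod_{\{v,w\}\in\mathfrak t}(1+|j_v-j_w|)^{-s},
\]
where $\mathfrak t$ runs over the spanning trees of the complete graph on the $n$ vertices. We claim that
\begin{equation}\label{cum}
|\cK_m^{\mathfrak f}|_{Q^m_j,2\eta}\le C\,\mathsf a\,\mu_m^{d}\,W(j)\qquad(m\ge0),
\end{equation}
with $C$ depending on $n$ but not on the decorations. Moments are sums of products of cumulants and $W$ is bounded, so \eqref{cum} implies the lemma. The symmetry $B_i\mapsto-B_i$ shows that $\cK^{\mathfrak f}_m=0$ for odd $n$. For even $n$ we use induction on the number of edges.

\smallskip
\emph{Step 1: forests without edges.} Only $p=2$ gives a nonzero cumulant. Let $I\times I'\subset Q^m_j$ and $c=\EE[\int_I\xi_1\int_{I'}\xi_2]$. The covariance function of $\xi_1$ and $\xi_2$ is a sum of at most four terms $\pm\frac12(|\cdot|^{2H}*\varrho)''$. In each of them, for some $\eps$, the function $\varrho$ is supported in $[-2\eps,2\eps]$ and satisfies $\|\varrho\|_{L^1}\le C$ and $\|\varrho''\|_{L^1}\le C\eps^{-2}$. So the covariance is at most $C|t|^{2H-2}$. Using the Cauchy--Schwarz inequality when $|j_1-j_2|\le1$, we get
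\[
|c|\le C\mu_m^{2H}(1+|j_1-j_2|)^{2H-2}.
\]
On the other hand $\|\int_I\xi_v\|_{L^2}\le C\min\{|I|,\eps_v\}^H$, so
\[
|c|\le C(|I||I'|\eps_1\eps_2)^{H/2}.
\]
Raise the first bound to the power $\beta/H$ and the second to the power $4\eta/H$. Their product gives \eqref{cum}.

\smallskip
\emph{Step 2: one scale.} Now let $\mathfrak f$ have an edge, and put $D_l=\cK_l^{\mathfrak f}-\cK^{\mathfrak f}_{l+1}$. We use the formula of Leonov and Shiryaev \cite{LS}: a joint cumulant of products equals the sum, over those partitions of the factors which connect all the products, of the product of the cumulants of the blocks. Together with \eqref{chen} it gives
\[
D_l=\sum_{\cE\ne\emptyset}\ \prod_{e\in\cE}\ell_{l,e}(t_e)\sum_{\Pi}\bigotimes_{P\in\Pi}\cK_{l+1}^P .
\]
Here $\cE$ is a set of edges of $\mathfrak f$, and $\Pi$ runs over the partitions of the trees of $\mathfrak f\setminus\cE$ whose blocks are connected to one another by $\cE$.

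Each forest $P$ has fewer edges than $\mathfrak f$, so \eqref{cum} applies to it. On the support of a term we have $|j_{e^-}-j_{e^+}|\le C$ for $e\in\cE$. Spanning trees of the blocks can be completed to a spanning tree by edges of $\cE$. Hence $\prod_PW(j_P)\le CW(j)$ there. Lemma \ref{box}(i) gives
\begin{equation}\label{inc}
|D_l|_{Q^{l+1}_j,2\eta}\le C\,\mathsf a\,\mu_l^d\,W(j).
\end{equation}
Moreover, the left side vanishes unless the coordinates of $j$ within each tree differ by at most $C$. Call such $j$ \emph{admissible}.

\smallskip
\emph{Step 3: at least two trees.} If $p\ge2$, then $\cK^{\mathfrak f}_\infty=0$, because one of its arguments is deterministic. So $\cK^{\mathfrak f}_m=\sum_{l\ge m}D_l$.

For admissible $j$, the weight $W(j)$ is comparable to the weight formed from the $p$ roots alone. To see this, contract each tree to its root and discard the superfluous edges. Let $L=2^{l+1-m}$. Since $s\ne1$, for all integers $k,y$ we have
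\[
\sum_{x:\,\lfloor x/L\rfloor=k}(1+|x-y|)^{-s}\le CL^{(1-s)_+}(1+|k-\lfloor y/L\rfloor|)^{-s}.
\]
Sum \eqref{inc} over the admissible cubes contained in $Q^m_j$. For each spanning tree of the roots, sum out the leaves one after another with this inequality. The last root gives a factor $L$. We obtain
\[
|D_l|_{Q^m_j,2\eta}\le C\,\mathsf a\,\mu_m^d\,L^{1+(p-1)(1-s)_+-d}\,W(j).
\]
It remains to check that the exponent of $L$ is negative. Note that $n\ge4$ and $n>p$. If $H<1/2$, then $s>1$ and $d\ge2\beta+2\theta$. This exceeds $1$ for small $\eta$, because $H+\theta_0>1/2$. If $H\ge1/2$, then
\[
d-1-(p-1)(1-s)=(2\beta-2+s)+(p-2)(\beta-1+s)+(n-p)\theta .
\]
As $\eta\to0$ we have $2\beta-2+s\to0$, $\beta-1+s\to1-H$ and $\theta\to\theta_0>0$. So in both cases one small $\eta$ works for all forests. Summing over $l$ proves \eqref{cum}.

\smallskip
\emph{Step 4: one tree.} Now $2\le n\le N$ and $0<d\le\gamma\le1-4N\eta$. All measures involved are supported near the diagonal, where $W$ is comparable to $1$. By translation invariance, the marginal of $D_l$ in the root variable is $\alpha_l\,dt$ for a number $\alpha_l$. By \eqref{inc}, $|\alpha_l|\le C\mathsf a\mu_l^{d+2n\eta-1}$. Condition \eqref{bphz} says that $c^\tau=-\sum_{l\ge0}\alpha_l$. Therefore
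\[
\cK^{\mathfrak f}_m=-\sum_{0\le l<m}\alpha_l\,\diag+\sum_{l\ge m}(D_l-\alpha_l\diag).
\]
The value $\diag(B)$ is at most the shortest side of $B$, so $|\diag|_{Q,2\eta}\le\mu^{1-2n\eta}$ on cubes of side $\mu$. Since $d+2n\eta<1$, the first sum contributes at most $C\mathsf a\mu_m^d$ to \eqref{cum}.

The measure $D_l-\alpha_l\diag$ has root marginal zero, and it is supported where $|t_v-t_o|\le n\mu_l$ for all $v$. Its norm on each cube $Q^{l+1}_j$ is at most $C\mathsf a\mu_l^d$. To evaluate it on a box $B=\prod_vI_v$, split the root variable into dyadic intervals of length $\mu_{l+1}$. Suppose such an interval is farther than $n\mu_l$ from all endpoints of the $I_v$. Then $1_B$ is constant on the corresponding part of the support, and the contribution is zero. The remaining intervals account for a bounded number of cubes. Hence
\[
|(D_l-\alpha_l\diag)(B)|\le C\,\mathsf a\,\mu_l^d\,|B|^{2\eta}.
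\]
Summing over $l\ge m$ completes the induction.
\end{proof}

\end{document}
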